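\documentclass[aps,prd,amsmath,amssymb,nofootinbib,preprint]{revtex4-1}
\begin{document}

\title{Primordial Tensor Modes from Arbitrary Bosonic Corrections to Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the tensor modes of non-minimally coupled $\phi^4$ inflation without
choosing a form for its quantum corrections. One-loop potentials from any number
of bosons, with any masses and couplings, obey two convexity inequalities. So does
the power law $\phi^{4+4\gamma}$ with $0\le\gamma\le1$. At leading order in slow
roll, and for every positive non-minimal coupling, these inequalities imply an
optimal closed-form lower bound on the tensor-to-scalar ratio $r$ in terms of the
tilt $n_s$ and the number of e-folds $N$. At strong coupling we also derive an
upper bound for Jordan-frame loops, which the power law saturates at large $N$, and
we bound the anomalous dimension independently of $N$. For $n_s=0.9728$ and $N=55$
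the two bounds on $r$ are $4.4\times10^{-3}$ and $5.9\times10^{-3}$.
\end{abstract}

\maketitle

\section{Non-minimally coupled theories with an unknown spectrum}

The $R^2$ model \cite{Starobinsky} and a quartic inflaton with a large non-minimal
coupling $\xi$ \cite{BS} both predict $n_s\simeq1-2/N$ and $r\simeq12/N^2$. These
predictions rest on a very flat potential. They are therefore sensitive to the
quantum corrections induced by any field that couples to the inflaton \cite{CW}.

Joergensen, Sannino and Svendsen \cite{JSS} described the corrections by a constant
anomalous dimension,
\begin{align}
V=\lambda\phi^4\left(\phi/\Lambda\right)^{4\gamma}. \label{power}
\end{align}
They showed that at large $\xi$ a large tensor signal needs a sizable $\gamma$, and
found $0.08<\gamma<0.12$ for the signal then claimed by BICEP2. The same ansatz has
recently been fitted to the higher tilt reported by ACT \cite{Yuennan}. Other
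studies use a single logarithm \cite{Okada,Gialamas,Wolf}, an $R^p$ action
\cite{Motohashi} or a cubic correction \cite{Huang,Cheong}. Each of them fixes the
shape of the correction. Ref.~\cite{PMA} writes the observables in terms of an
arbitrary running $R^2$ coupling and evaluates them on chosen trajectories. Lower
bounds on $r$ have been discussed for a Yukawa logarithm \cite{Okada} and for
families of minimally coupled potentials \cite{Destri}. The freedom in the
corrections has raised doubts that the corrected model predicts anything definite
\cite{Wolf}.

We show that it does whenever the corrections are bosonic. The main result is the
tensor floor \eqref{floor}. It holds for every $\xi>0$, every spectrum and
corrections of any size, and it is optimal in the class of potentials defined
below. At strong coupling we add the ceiling \eqref{ceiling} and the bounds
\eqref{gammabound} on the anomalous dimension. The latter extend the conclusion of
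\cite{JSS} from one power law to the whole class. At large $N$ the two limiting
curves are the known predictions of the cubic and power-law models. What is new, to
our knowledge, is that they bound all the others.

As in \cite{JSS}, we use metric gravity, a constant $\xi$, a flat-space effective
potential and the leading slow-roll expressions for the observables. The bounds
involve no further expansion, either in $\gamma$ or in $1/N$.

\section{Convexity of quantum potentials}

The Jordan-frame action is
\begin{align}
\mathcal S_J=\int d^4x\sqrt{-g}\left[-\frac{{\cal M}^2+\xi\phi^2}{2}R
+\frac12(\partial\phi)^2-V\right],\qquad \xi>0,\quad{\cal M}^2\ge0 .
\end{align}
Let the vacuum be at $\phi_0\ge0$ and choose units with
$M_P^2={\cal M}^2+\xi\phi_0^2=1$. We define
\begin{align}
X=\xi(\phi^2-\phi_0^2),\qquad w=1+X,\qquad S=\sqrt V,\qquad
\gamma(X)=\frac{XS'}{S}-1 ,
\end{align}
where a prime means $d/dX$. For \eqref{power}, $\gamma(X)$ is the constant
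$\gamma$. We assume $V>0$ for $X>0$, and $V=V'=0$ and $V''\ge0$ at $X=0$. If
$\phi_0>0$, this says that the vacuum is a minimum with zero energy. If $\phi_0=0$,
it also says that there is no mass term, as in \eqref{power}.

The class of potentials we study is defined by
\begin{align}
S''\ge0,\qquad S'''\le0 , \label{H}
\end{align}
from the vacuum up to the field value at horizon crossing. Since
$XS'-S=\int_0^X xS''(x)\,dx$ and $S''$ is nonincreasing, \eqref{H} implies
\begin{align}
0\le X^2S''/S\le2\gamma . \label{Hgamma}
\end{align}
We now show that the class contains the bosonic corrections.

Consider fields with masses $M_i^2=m_i^2+g_i\phi^2$, where $m_i^2\ge0$ and $g_i>0$.
They add $\sum_in_iM_i^4[\ln(M_i^2/\Lambda^2)-C_i]/64\pi^2$ to a tree potential
that is quadratic in $X$. Here $n_i$ counts degrees of freedom and is positive for
bosons. Three derivatives remove the tree potential and all dependence on the
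scheme:
\begin{align}
V'''=\frac{1}{32\pi^2\xi^2}\sum_i\frac{n_ig_i^2}{X+T_i}
\equiv\int\frac{d\rho(T)}{X+T},\qquad
T_i=\xi\left(\phi_0^2+\frac{m_i^2}{g_i}\right),\qquad d\rho\ge0 . \label{spectral}
\end{align}
Fields without a bare mass all have the same $T_i$. Fermions of this kind are
therefore allowed, provided that $\sum n_ig_i^2\ge0$ over these fields. The power
law \eqref{power} with $0<\gamma<1/2$ is the continuous spectrum
$d\rho\propto T^{2\gamma-1}dT$.

By \eqref{spectral}, $V'''$ is nonnegative and nonincreasing, and these two
properties suffice. Indeed $4S^3S''=2VV''-V'^2$ vanishes at $X=0$ and has
derivative $2VV'''$, so
\begin{align}
S^3S''=\frac12\int_0^XVV'''\,dx\ \ge0 . \label{S2}
\end{align}
Differentiating \eqref{S2} and multiplying by $S$ gives
\begin{align}
S^4S'''=\frac12S^3V'''-\frac32S'\int_0^XVV'''\,dx
\le\frac12V'''\left(S^3-3S'\int_0^XS^2\,dx\right)\le0 . \label{S3}
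\end{align}
The last step uses $S^3=3\int_0^XS^2S'\,dx$ and the fact that $S'$ is
nondecreasing. This proves \eqref{H}.

Three other cases are covered.

\emph{Mixing.} For a bosonic mass matrix $M^2=M_0^2+AX$ with $M_0^2$ and $A$
positive semidefinite,
$16\pi^2V'''=\int_0^\infty s\,{\rm tr}[(s+M^2)^{-1}A]^3ds$. The eigenvalues of
$(s+M^2)^{-1}A$ have the form $\nu_j/(1+\nu_jX)$ with $\nu_j(s)\ge0$. Hence $V'''$
is again nonnegative and nonincreasing.

\emph{Einstein-frame renormalization} \cite{BMS}. Here $U=V/w^2$ is a one-loop
potential in the variable $Y=X/w$. If the squared boson masses increase linearly
with $Y$, then \eqref{S2} and \eqref{S3} apply to $W(Y)=\sqrt U$. For $S=wW$ we get
$S''=W_{YY}/w^3\ge0$ and $S'''=W_{YYY}/w^5-3W_{YY}/w^4\le0$.

\emph{Resummed running.} With $\gamma_1=X\gamma'$ and $\gamma_2=X\gamma_1'$,
\begin{align}
\frac{X^2S''}{S}=\gamma(1+\gamma)+\gamma_1,\qquad
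\frac{X^3S'''}{S}=-\gamma(1-\gamma^2)+3\gamma\gamma_1+\gamma_2 . \label{running}
\end{align}
Thus \eqref{H} holds for constant $0\le\gamma\le1$. It also holds, at any loop
order, whenever $0\le\gamma\le1/4$ and $|\gamma_1|,|\gamma_2|\le\gamma/2$.

\section{Einstein frame and slow-roll inequalities}

In the Einstein frame the potential is $U=W^2$ with $W=S/w$. Let $\chi$ be the
canonical field and $y=\sqrt{2/3}\,\chi$. Then
\begin{align}
dy=\sqrt K\,d\ln w,\qquad K=1+\frac{1+c}{6\xi},\qquad
c=\frac{{\cal M}^2}{\xi\phi^2}\le a\equiv\frac1X .
\end{align}
Strong coupling means the limit $K\to1$ at a fixed shape of $V(X)$. We use the
variables
\begin{align}
q=\frac{W_y}{W},\qquad b=-\frac{W_{yy}}{W},
\end{align}
in which $\epsilon=\frac43q^2$ and $\eta=\frac43(q^2-b)$. The relations
$r=16\epsilon$ and $n_s=1-6\epsilon+2\eta$ give, at horizon crossing,
\begin{align}
q_*=\frac{\sqrt{3r}}{8},\qquad b_*=\frac38(1-n_s)-\frac{3r}{32},\qquad
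N=\frac34\int_{y_e}^{y_*}\frac{dy}{q} . \label{obs}
\end{align}
Inflation ends when $\epsilon$ first reaches one, that is at $q=q_e=\sqrt3/2$.

We now carry \eqref{H} over to $W(y)$. Let a dot denote $d/d\ln w$. From $W=S/w$,
\begin{align}
Q\equiv\frac{\dot W}{W}=a+(1+a)\gamma\ge a,\qquad
\ddot W=wS''-\dot W,\qquad \dddot W=w^2S'''+\dot W . \label{dots}
\end{align}
In particular $q=Q/\sqrt K$ is positive and diverges as $X\to0$, so inflation does
end. Using $\dot c=-c(1+c)$ we also have
\begin{align}
h\equiv-\frac{\dot K}{2K}=\frac{(K-1)c}{2K}\ge0,\qquad
\dot h+2h^2=-h\left(1+\frac{2c}{K}\right).
\end{align}
The chain rule gives $KW_{yy}=\ddot W+h\dot W$ and
$K^{3/2}W_{yyy}=\dddot W+3h\ddot W+(\dot h+2h^2)\dot W$. Therefore
\begin{align}
K\,(W_{yy}+W_y)&=wS''+\left(h+\sqrt K-1\right)\dot W , \label{second}\\
K^{3/2}(W_{yyy}-W_y)&=w^2S'''+3h\,wS''
-\left[K-1+h\left(4+\frac{2c}{K}\right)\right]\dot W . \label{third}
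\end{align}
The right side of \eqref{second} is nonnegative. In \eqref{third} the only term that
can be positive is $3h\,wS''$. To control it, set $t=a/Q\in(0,1]$. Equations
\eqref{Hgamma} and \eqref{dots} give $wS''\le2(1+a)(1-t)\dot W$, and so
\begin{align}
3h\,wS''\le\frac{K-1}{K}\;3a(1+a)(1-t)\,\dot W .
\end{align}
During inflation $Q\le\frac{\sqrt3}{2}\sqrt K$, and $K\ge1$. Hence
\begin{align}
3a(1+a)(1-t)=3Qt(1-t)+3Q^2t^2(1-t)\le\frac34Q+\frac49Q^2
\le\left(\frac{3\sqrt3}{8}+\frac13\right)K<K .
\end{align}
It follows that $3h\,wS''\le(K-1)\dot W$. We conclude that, for every $\xi>0$ and
throughout inflation,
\begin{align}
W_{yy}\ge-W_y,\qquad W_{yyy}\le W_y . \label{key}
\end{align}
Neither $\xi$ nor the spectrum appears in these inequalities.

The first inequality says $b\le q$. The second bounds the running
$\alpha_s=-\frac43q\,dn_s/dy=-\frac{32}{9}q\,(W_{yyy}/W+5bq+4q^3)$. In terms of
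observables,
\begin{align}
1-n_s\le\sqrt{\frac r3}+\frac r4,\qquad
\alpha_s\ge-\frac r6\left[1+\frac{15}{8}(1-n_s)-\frac{9}{32}r\right]. \label{local}
\end{align}

\section{Tensor floor via comparison of potentials}

We next integrate \eqref{key}. In this section $q$ and $b$ denote the values
\eqref{obs} at horizon crossing. We assume $n_s\le1$ and $r\le1$, so that $q<1/4$
and $-q<b\le q$.

Normalize $W(y_*)=1$, and regard $f=W_y$ as a function of $\sigma=y_*-y$. Then
$f(0)=q$, $f_\sigma(0)=b$ and $f_{\sigma\sigma}\le f$. The solution with equality is
\begin{align}
\tilde f=q\cosh\sigma+b\sinh\sigma,\qquad
\tilde W=1-\int_0^\sigma\tilde f\,d\sigma'=1+b-\tilde f_\sigma . \label{comparison}
\end{align}
As long as inflation lasts,
\begin{align}
f-\tilde f=\int_0^\sigma\sinh(\sigma-\sigma')\,
(f_{\sigma\sigma}-f)(\sigma')\,d\sigma'\le0 .
\end{align}
Integrating once more gives $W\ge\tilde W$. Hence $0<f/W\le\tilde f/\tilde W$ while
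$\tilde W>0$. The true slope cannot reach $q_e$ before the comparison slope does,
and until then the integrand of $N$ is at least as large. Therefore
$N\ge\frac34\int_0^{\tilde\sigma_e}(\tilde W/\tilde f)\,d\sigma$, where
$\tilde f=q_e\tilde W$ at $\tilde\sigma_e$.

The endpoint condition is a quadratic equation for $z=e^{\tilde\sigma_e}$, whose root
above one is
\begin{align}
z=\frac{\sqrt3\,(1+b)+\sqrt{3(1+b)^2-q^2+b^2}}{(2+\sqrt3)(q+b)} .
\end{align}
The integral is elementary. With $\cos\theta=b/q$ and $0\le\theta<\pi$ we obtain the
main result: every potential obeying \eqref{H} satisfies, for every $\xi>0$,
\begin{align}
N\ge N_-(r,n_s)\equiv\frac34\left\{\frac{1+b}{q\sin\theta}
\left[\theta-2\arctan\frac{\tan(\theta/2)}{z}\right]
-\ln\frac{(q+b)z+(q-b)/z}{2q}\right\}. \label{floor}
\end{align}
At $\theta=0$ the limit is understood, and it is the classical strong-coupling
result. For small $q$,
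\begin{align}
N_-=\frac34\left[\frac{(1+b)\,\theta}{q\sin\theta}-\ln\frac{1+b}{q}-1.387\right]
+{\cal O}(q^2).
\end{align}

To see that \eqref{floor} is a lower bound on $r$, fix $n_s$. Then $db/dq=-4q$ and
$\partial_q\tilde f=\cosh\sigma-4q\sinh\sigma>0$. Raising $r$ thus raises $\tilde f$
and lowers $\tilde W$ pointwise, so $N_-$ strictly decreases with $r$. The same
argument, applied to $b$ at fixed $q$, shows that $N_-$ increases with $n_s$.
Consequently
\begin{align}
r\ge r_-(n_s,N),
\end{align}
where $r_-$ is the smallest value allowed by \eqref{floor} and the first inequality
in \eqref{local}. Since $b\le q$, it also follows that $r$ is never below its
classical strong-coupling value at the same $N$.

The bound \eqref{floor} cannot be improved. At strong coupling $w=w_*e^{-\sigma}$,
and $e^{-\sigma}\tilde W$ is a polynomial of degree at most two in $e^{-\sigma}$. Its
leading coefficient $(q-b)/2$ is nonnegative, and its linear coefficient $1+b$ is
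positive. It is negative at $e^{-\sigma}=0$ and positive at $e^{-\sigma}=1$. We choose
$1/w_*$ to be its root in between. The comparison potential is then
\begin{align}
V\propto X^2(1+\zeta X)^2,\qquad \zeta\ge0 . \label{extremal}
\end{align}
This potential obeys \eqref{H}, reproduces the given $r$ and $n_s$, and has $N=N_-$.
It also saturates the bound on the running in \eqref{local}.

A single heavy boson, with $T\gg X_*$ in \eqref{spectral}, gives
$V\propto X^2(1+2\zeta X)$. This differs from \eqref{extremal} only at second order in
$\zeta X$, which is at most of order $1/N$ for the tilts of interest. At large $N$ the
floor is therefore optimal within the one-loop theories as well.

\section{Tensor ceiling at strong coupling}

We now set $K=1$. A useful quantity is $D=SS''/S'^2$. Equation \eqref{dots} gives
$1+q=wS'/S$ and $q-b=w^2S''/S$, so
\begin{align}
D=\frac{q-b}{(1+q)^2}=\frac{\gamma(1+\gamma)+\gamma_1}{(1+\gamma)^2}. \label{D}
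\end{align}
Thus $r$ and $n_s$ measure $D_*$ directly. For the power law, $D=\gamma/(1+\gamma)$,
which explains why the range of $\gamma$ found in \cite{JSS} hardly depends on $N$.

For the upper bounds we use the full representation \eqref{spectral} with
$\rho\ne0$. Define $B=XV'''$, $\lambda(X)=V/X^2$ and $\beta=X\lambda'$, and let
$B_1=XB'$ and $\beta_1=X\beta'$. Taylor's formula at the vacuum gives
\begin{align}
\beta_1=\int_0^1(1-s)B_1(sX)\,ds,\qquad
2\lambda+\beta=\frac{V'}{X}=V''(0)+\int_0^1(1-s)\frac{B(sX)}{s}\,ds . \label{taylor}
\end{align}
The function $B=\int d\rho/(1+T/X)$ increases with $X$, so $\beta_1\ge0$. Since
$\gamma=\beta/2\lambda$, this implies $\gamma_1\ge-2\gamma^2$. Combining this with
\eqref{Hgamma} and \eqref{D}, we find
\begin{align}
\frac{\gamma_*(1-\gamma_*)}{(1+\gamma_*)^2}\le D_*\le
\frac{2\gamma_*}{(1+\gamma_*)^2}. \label{gammabound}
\end{align}
The right inequality needs only \eqref{H}. Also $\gamma_*\le q_*$ by \eqref{dots}, so
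$\gamma_*$ is small whenever $r$ is. The two observables then fix the anomalous
dimension within a factor of about two, for any spectrum and any $N$. Any $r$ above the
classical curve $b=q$ requires $\gamma_*\ge D_*/2>0$.

Next we limit how fast $D$ can change. The function $B$ is a positive sum of
log-convex functions of $1/X$, and is therefore log-convex in $1/X$. Equivalently,
$XB_1/B$ is nondecreasing in $X$. For $0<s\le1$ this gives
\begin{align}
B_1(sX)\le\frac{B(sX)}{s}\,\frac{B_1(X)}{B(X)} .
\end{align}
Inserting this in \eqref{taylor} yields $\beta_1\le(2\lambda+\beta)B_1/B$. The
function $G=VV'''/V'=B\lambda/(2\lambda+\beta)$ therefore obeys
\begin{align}
\frac{d\ln G}{d\ln X}=\frac{B_1}{B}
-\frac{\beta_1-\beta^2/\lambda}{2\lambda+\beta}\ge0 .
\end{align}
By \eqref{S2}, $SS''=\frac{1}{2V}\int_0^VG\,dV$. This is half the average of a
nondecreasing function, so it is nondecreasing. Since $SS''=DS'^2$ and
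$d\ln S'/d\ln S=D$, we obtain
\begin{align}
\frac{dD}{d\ln S}\ge-2D^2 . \label{Dflow}
\end{align}

To integrate \eqref{Dflow}, put $\tau=\ln(S_*/S)$ and
$p=q-(1+q)D=(b+q^2)/(1+q)$. Differentiating $1+q=wS'/S$ and using \eqref{Dflow} gives
\begin{align}
\frac{dq}{d\tau}=p,\qquad
\frac{dp}{d\tau}\ge(1-D)p-\frac{2(q-p)^2}{1+q},\qquad
N=\frac34\int\frac{d\tau}{q(1+q)} . \label{flow}
\end{align}
We compare $p$ with a straight line. For $p_*>0$ define
\begin{align}
\Delta=D_*+\frac{2(q_*-p_*)^2}{(1+q_*)p_*},\qquad
L(q)=p_*+(1-\Delta)(q-q_*) .
\end{align}
We require two conditions, which involve only $r$ and $n_s$:
\begin{align}
\Delta<1,\qquad
\frac{[q_e-L(q_e)]^2}{L(q_e)}\le\frac{(q_*-p_*)^2}{p_*} . \label{side}
\end{align}
They hold for all the values used in Section~\ref{pheno}.

Let $\Psi=p-L(q)$. Then $\Psi(0)=0$, and \eqref{flow} gives
\begin{align}
(1+q)\frac{d\Psi}{d\tau}\ge\left[(1+q)\Delta-q+p\right]p-2(q-p)^2 . \label{barrier}
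\end{align}
At $\Psi=0$ the right side equals $2L\,[(q_*-p_*)^2/p_*-(q-L)^2/L]$. The function
$(q-L)^2/L$ is convex in $q$, so by \eqref{side} this expression is nonnegative on
$[q_*,q_e]$. The right side of \eqref{barrier} is a polynomial in $q$ and $\Psi$. Hence
$d\Psi/d\tau\ge-C|\Psi|$ for some constant $C$ as long as $q\in[q_*,q_e]$, and
Gr\"onwall's inequality gives $\Psi\ge0$. In turn $dq/d\tau\ge L\ge p_*>0$, so $q$
stays in that interval until inflation ends.

We may therefore replace $d\tau=dq/p$ by the larger quantity $dq/L$ in \eqref{flow}.
With $\Gamma=q_*-p_*/(1-\Delta)$, the result is
\begin{align}
N\le N_+(r,n_s)\equiv\frac{3}{4(1-\Delta)(1+\Gamma)}
\left[\frac1\Gamma\ln\frac{1-\Gamma/q_e}{1-\Gamma/q_*}
-\ln\frac{1+1/q_*}{1+1/q_e}\right]. \label{ceiling}
\end{align}
For the power law, $D$ is constant and $p$ is exactly linear in $q$. Its number of
e-folds is then \eqref{ceiling} with $\Delta$ replaced by $D_*$. This replacement has a
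relative effect of order $1/N$ when $N(1-n_s)$ and $N^2r$ are held fixed. The power law
of \cite{JSS} therefore saturates the ceiling at large $N$.

Finally, $1-n_s=\frac83[q^2+(1+q)p]$ and $d\tau=-(1+q)\,dy$. Equation \eqref{flow} then
bounds the running from above:
\begin{align}
\alpha_s\le-\frac{32}{9}q_*(1+q_*)
\left[p_*(1+2q_*+2p_*)-2(q_*-p_*)^2\right]. \label{runup}
\end{align}

\section{Phenomenological constraints after ACT and SPT}
\label{pheno}

The bounds are simplest at large $N$, with $N(1-n_s)$ and $N^2r$ fixed. The floor and
the ceiling become the curves
\begin{align}
r_-&=\underbrace{\frac{12}{N^2}}_{\text{classical}}
\left(\frac{\theta}{\sin\theta}\right)^2, &
1-n_s&=\underbrace{\frac2N}_{\text{classical}}\theta\cot\theta ,\\
r_+&=\frac{12}{N^2}\left(\frac{v}{1-e^{-v}}\right)^2, &
1-n_s&=\frac2N\,\frac{v}{e^v-1},
\end{align}
where $v=4\gamma N/3$ for the saturating power law. For a small increase of the tilt,
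$\delta=1-N(1-n_s)/2$, they give $1+\delta\le N^2r/12\le1+2\delta$ to first order in
$\delta$. A bosonic correction that raises the tilt must also raise the tensor signal.

Planck, ACT, SPT and BICEP/Keck together give $n_s=0.9682\pm0.0032$. Adding DESI gives
$n_s=0.9728\pm0.0029$ and $r<0.035$ at 95\% confidence \cite{Balkenhol}. The ACT
combination with Planck and earlier DESI data gives $n_s=0.9743\pm0.0034$ \cite{ACT}.
Table~\ref{tab} evaluates the full expressions \eqref{floor} and \eqref{ceiling} at these
central values. It is not a likelihood analysis.

\begin{table}[h]
\begin{tabular}{c|ccc}
$n_s$ & $N=50$ & $N=55$ & $N=60$\\ \hline
$0.9682$ & $5.0\,,\ 6.2$ & $3.8\,,\ 4.3$ & $3.0\,,\ 3.0$\\
$0.9728$ & $5.6\,,\ 8.6$ & $4.4\,,\ 5.9$ & $3.5\,,\ 4.2$\\
$0.9743$ & $5.8\,,\ 9.7$ & $4.6\,,\ 6.6$ & $3.6\,,\ 4.7$
\end{tabular}
\caption{The pair $10^3r_-\,,\ 10^3r_+$, rounded to two digits. The floor $r_-$ holds for
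every $\xi>0$ under \eqref{H}. The value $r_+$ is the smallest root of $N_+=N$ and applies
to the spectra \eqref{spectral} at strong coupling.}
\label{tab}
\end{table}

Take $n_s=0.9728$ and $N=55$. The window is
$4.4\times10^{-3}\lesssim r\lesssim5.9\times10^{-3}$, while the classical value at this $N$
is $3.5\times10^{-3}$. Its upper edge is only about 2\% above the power-law prediction.
Larger ratios give too few e-folds: $N_+\simeq48$, $42$ and $40$ at $r=0.01$, $0.02$ and
$0.035$. Across the window, \eqref{gammabound}, \eqref{local} and \eqref{runup} give
\begin{align}
0.002\lesssim\gamma_*\lesssim0.007,\qquad
-1.1\times10^{-3}\lesssim\alpha_s\lesssim-5\times10^{-4}.
\end{align}

The power law has a second branch near $r\simeq0.2$, now excluded by the data, which is the
one studied in \cite{JSS}. For $r=0.2$ and $n_s=0.96$, Eq.~\eqref{D} returns
$\gamma=0.091$, inside their interval. Equation \eqref{gammabound} shows that any
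potential in our class would have needed $\gamma_*>0.045$ at strong coupling.

The floor can be tested without knowing $\xi$. For $N\le60$ it gives $r>2.9\times10^{-3}$
for any red tilt, and $r>3.4\times10^{-3}$ if $n_s\ge0.9728$. Planned experiments aim at
$\sigma(r)\simeq10^{-3}$ \cite{LiteBIRD,Balkenhol}. Such a comparison should allow for
higher slow-roll orders, which we have not included.

The hypotheses cannot simply be dropped. Fermion-dominated running violates \eqref{H} and
can lower $r$ \cite{Okada}. A positive mass term can do the same: at strong coupling,
$V\propto X^2+2X$ gives $U\propto1-e^{-2y}$ and $r\simeq3/N^2$. We have not treated Palatini
gravity or a running $\xi$.

In summary, the tensor prediction of quantum corrected inflation does not need an ansatz
for the correction. Convexity alone gives an optimal floor at every non-minimal coupling. At
strong coupling and large $N$, all one-loop spectra of the form \eqref{spectral} lie between
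a heavy decoupled boson and the power law. An upper limit on $r$ below the floor would
exclude the entire class.

\begin{thebibliography}{99}
\bibitem{Starobinsky} A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91}, 99 (1980).
\bibitem{BS} F.~L.~Bezrukov and M.~Shaposhnikov, Phys.\ Lett.\ B {\bf 659}, 703 (2008).
\bibitem{CW} S.~R.~Coleman and E.~J.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).
\bibitem{JSS} J.~Joergensen, F.~Sannino and O.~Svendsen, arXiv:1403.3289.
\bibitem{Yuennan} J.~Yuennan, P.~Koad, F.~Atamurotov and P.~Channuie, arXiv:2508.17263.
\bibitem{Okada} N.~Okada, M.~U.~Rehman and Q.~Shafi, Phys.\ Rev.\ D {\bf 82}, 043502 (2010).
\bibitem{Gialamas} I.~D.~Gialamas, A.~Karam, A.~Racioppi and M.~Raidal, arXiv:2504.06002.
\bibitem{Wolf} W.~J.~Wolf, JCAP {\bf 02}, 088 (2026), arXiv:2506.12436.
\bibitem{Motohashi} H.~Motohashi, arXiv:1411.2972.
\bibitem{Huang} Q.-G.~Huang, arXiv:1309.3514.
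\bibitem{Cheong} D.~Y.~Cheong, H.~M.~Lee and S.~C.~Park, arXiv:2002.07981.
\bibitem{PMA} C.~Pastor-Marcos and N.~Afshordi, arXiv:2612.29383.
\bibitem{Destri} C.~Destri, H.~J.~de~Vega and N.~G.~Sanchez, arXiv:0906.4102.
\bibitem{BMS} F.~L.~Bezrukov, A.~Magnin and M.~Shaposhnikov, arXiv:0812.4950.
\bibitem{Balkenhol} L.~Balkenhol {\it et al.}, arXiv:2512.10613.
\bibitem{ACT} T.~Louis {\it et al.} [ACT Collaboration], arXiv:2503.14452.
\bibitem{LiteBIRD} E.~Allys {\it et al.} [LiteBIRD Collaboration], Prog.\ Theor.\ Exp.\ Phys.\ {\bf 2023}, 042F01.
\end{thebibliography}

\end{document}
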